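\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\PP{\mathbb{P}}

\begin{document}

\title{Symplectic deformations and symplectic quotients of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that if two symplectic forms $\omega_0$ and $\omega_1$ on a closed manifold $N$ are deformation equivalent, then $(N,\omega_1)$ is a fixed point submanifold of a Hamiltonian circle action on the product of $(N,\omega_0)$ with some complex projective spaces. In particular, every symplectic deformation of a compact K\"ahler manifold is a fixed point submanifold of a compact K\"ahler manifold. We also construct K\"ahler manifolds with a non-Lefschetz regular symplectic quotient in dimension six, and simply connected ones in dimension eight. Both dimensions are the smallest possible. Finally, we construct a rational projective manifold with a non-formal regular symplectic quotient.
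\end{abstract}

\maketitle

\section{Introduction}

Brylinski \cite{Br} asked whether every cohomology class of a closed symplectic manifold $(M^{2n},\omega)$ contains a symplectic harmonic form. By a theorem of Mathieu \cite{Ma}, this happens exactly when all the maps
\begin{equation}\label{lef}
H^{n-k}(M)\rightarrow H^{n+k}(M),\qquad [\alpha]\mapsto[\alpha\wedge\omega^k],\qquad 0\le k\le n,
\end{equation}
are isomorphisms. We then say that $M$ has the strong Lefschetz property, or simply that it is Lefschetz. Compact K\"ahler manifolds are Lefschetz, and they are also formal \cite{DGMS}.

The symplectic quotient of a K\"ahler manifold by a holomorphic action is K\"ahler. Ono and Sjamaar asked whether the strong Lefschetz property is likewise inherited by symplectic quotients. Lin \cite{Lin} showed that it is not, and that it is not inherited by fixed point submanifolds either. His examples are sphere bundles over four-manifolds constructed by Gompf. Further examples were given by Chiang and Xia \cite{CX}.

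These examples leave a natural question. Suppose that the symplectic form really is K\"ahler, but that the action is only required to be Hamiltonian. How much K\"ahler geometry do the quotients and the fixed point submanifolds retain? Goertsches, Konstantis and Zoller \cite{GKZ} showed that a torus action of this kind need not preserve any K\"ahler structure. Their examples are six-dimensional with isolated fixed points, so their quotients and fixed points cannot detect a failure of the Lefschetz property or of formality.

Our main result, Theorem \ref{main}, is the following. \emph{If $\omega_0$ and $\omega_1$ are joined by a path of symplectic forms on a closed manifold $N$, then some symplectic product
\[
(N,\omega_0)\times\CP^{k_1}\times\cdots\times\CP^{k_r},
\]
with multiples of the Fubini--Study forms on the last $r$ factors, carries a Hamiltonian circle action whose moment map attains its maximum exactly along a copy of $(N,\omega_1)$.} There is no restriction on the length of the path or on the cohomology classes along it. When $\omega_0$ is K\"ahler, so is the product.

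It follows that any property of closed symplectic manifolds which passes to products with projective spaces and to fixed point submanifolds is a deformation invariant. This gives a general reason for Lin's examples of non-Lefschetz fixed point submanifolds, since the Lefschetz property is not a deformation invariant \cite{Yan}. It can be lost even when the deformation starts at a K\"ahler form.

\begin{theorem}[Cho \cite{Cho}]\label{cho}
There is a simply connected compact K\"ahler threefold whose K\"ahler form is deformation equivalent to a non-Lefschetz symplectic form.
\end{theorem}

The idea of the proof is as follows. A unitary connection on a trivial vector bundle over $N$ gives a coupling form on $N\times\CP^k$. If we move the connection while keeping its curvature under control, then by Moser's theorem the symplectic manifold does not change. If the final connection preserves a line subbundle, then a circle action appears. This use of projective bundles is close in spirit to \cite{GKZ}. With arbitrary connections it only works for small fibres, and so only produces small changes of $\omega_0$. Two further steps remove this restriction. First, we split off a high power of a line bundle one tensor factor at a time, which keeps the curvature close to a line segment. This handles straight paths of symplectic forms. Second, we confine the construction to an arbitrarily small neighbourhood of the maximum of an action that is already given. This allows us to iterate it and to follow paths that bend.

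Theorem \ref{main} concerns the quotient at an extreme value of the moment map. The same ideas also give examples at regular values, in the smallest possible dimensions. We show in Theorem \ref{sharp} that if $\Sigma$ and $\Sigma'$ are surfaces of genus at least two, then \emph{every} product K\"ahler form on $\Sigma\times\Sigma'\times S^2$ admits a Hamiltonian circle action with a non-Lefschetz regular quotient. We also give a simply connected example in dimension eight. Theorem \ref{formal} shows that even the homotopy type of a quotient need not be K\"ahler: there is a rational projective manifold with a non-formal regular quotient.

All our actions have fixed point submanifolds of positive dimension. We do not settle the question, recalled in \cite{Lin} and attributed to Karshon, whether a Hamiltonian circle manifold with isolated fixed points must be Lefschetz. See \cite{Cho2} for recent work around it.

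The plan of the paper is as follows. Section \ref{four} constructs a line of symplectic forms on a product of two surfaces. Section \ref{coupling} collects the facts we need about coupling forms. Section \ref{examples} contains the examples of regular quotients. Section \ref{deform} proves the main theorem and depends only on Section \ref{coupling}.

Throughout, symplectic manifolds are closed and connected, and cohomology has real coefficients. We call a symplectic manifold K\"ahler if it is symplectomorphic to a K\"ahler manifold with its K\"ahler form. We write $\sigma$ for the Fubini--Study form on any projective space, normalized so that lines have area one. The sign of a moment map $H$ is chosen so that the normal weights at a local maximum are negative. Recall that a local maximum of $H$ is a global one, and that the set where it is attained is connected \cite[Chapter 5]{MS}. We call this set the maximum of the action. For the trivial action it is the whole manifold.

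\section{A line of symplectic forms on a product of two surfaces}\label{four}

In this section we construct the four-manifolds that will appear as quotients in Section \ref{examples}. We add to a product form the Thom forms of four disjoint Lagrangian tori. Tori of this kind are familiar from Luttinger surgery on products of surfaces \cite{FPS}.

\begin{proposition}\label{surfaces}
Let $\Sigma$ and $\Sigma'$ be closed oriented surfaces of genus at least two, with area forms of total area $A$ and $A'$. Let $\omega$ be the product form on $S=\Sigma\times\Sigma'$. For each integer $n\ge1$ there is a smooth map $\phi:S\to\CP^1$ such that:
\begin{enumerate}
\item $\omega+t\phi^*\sigma$ is symplectic for every $t\in\R$;
\item $\omega+t\phi^*\sigma$ is not Lefschetz when $t=\pm\sqrt{AA'}/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose simple closed curves $\gamma_1,\dots,\gamma_4$ in $\Sigma$ such that $\gamma_1$ meets $\gamma_2$ once transversally, $\gamma_3$ meets $\gamma_4$ once transversally, and all other pairs are disjoint. Choose $\gamma'_1,\dots,\gamma'_4$ in $\Sigma'$ in the same way, except that the intersecting pairs are now $\gamma'_1,\gamma'_3$ and $\gamma'_2,\gamma'_4$. The four tori $\gamma_i\times\gamma'_i$ are pairwise disjoint. Hence so are the products $C_i\times C'_i$ of thin open annuli around the curves.

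Let $x_i:C_i\to(-1,1)$ and $x'_i:C'_i\to(-1,1)$ be the transverse coordinates. Fix a compactly supported function $f$ on $(-1,1)$ with integral one, and put $\alpha_i=[f(x_i)dx_i]$ and $\alpha'_i=[f(x'_i)dx'_i]$. Let $e\in H^2(\Sigma)$ and $e'\in H^2(\Sigma')$ have integral one. After changing the signs of some coordinates we have
\[
\alpha_1\alpha_2=\alpha_3\alpha_4=e,\qquad \alpha'_1\alpha'_3=\alpha'_2\alpha'_4=e',
\]
and the classes of disjoint curves in the same surface have product zero.

Choose a smooth map $\chi:(-1,1)^2\to\CP^1$ which equals $\infty$ outside a compact set and has $\int\chi^*\sigma=n$. Define $\phi=\chi(x_i,x'_i)$ on $C_i\times C'_i$ and $\phi=\infty$ elsewhere. On $C_i\times C'_i$ the form $\phi^*\sigma$ is a function times $dx_i\wedge dx'_i$. Its wedge product with itself and with either area form is therefore zero. So $(\omega+t\phi^*\sigma)^2=\omega^2$, which proves (1).

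The form $\chi^*\sigma-nf(x)f(x')dx\wedge dx'$ has a compactly supported primitive. Hence $[\phi^*\sigma]=nc$, where $c=\sum_i\alpha_i\alpha'_i$. Put $\xi=\alpha_2+\alpha_3$ and $\xi'=\alpha'_1-\alpha'_4$. Then
\[
[\omega]\xi=A'\xi e',\qquad [\omega]\xi'=Ae\xi',\qquad c\,\xi=-e\xi',\qquad c\,\xi'=-\xi e'.
\]
It follows that
\[
([\omega]+ntc)(A\xi+nt\xi')=(AA'-n^2t^2)\,\xi e'.
\]
Since $A\xi+nt\xi'\ne0$, this proves (2).
\end{proof}

\section{A remark on coupling forms}\label{coupling}

We recall the minimal coupling construction \cite{GLS} for projective bundles, in a form that keeps track of the size of the fibre.

Let $V$ be a Hermitian vector bundle over a symplectic manifold $(B,\Omega)$, and let $\nabla$ be a unitary connection on $V$. By its curvature we always mean the Hermitian endomorphism valued two-form $R(\nabla)=\nabla^2/2\pi i$. For a unit vector $v\in V_x$ we put
\[
R_v(\nabla)=\langle R(\nabla)v,v\rangle\in\textstyle\bigwedge^2T_x^*B .
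\]
Every closed two-form with integral class is the curvature of a unitary connection on a line bundle.

Let $p:\PP(V)\to B$ be the bundle of lines in $V$. The tautological line bundle inherits a connection from $p^*\nabla$ by orthogonal projection. We denote its curvature by $\tau_\nabla$. This is a closed form whose class does not depend on $\nabla$. The connection splits the tangent space at $[v]$ as $T_xB\oplus T_{[v]}\PP(V_x)$, and with respect to this splitting
\begin{equation}\label{split}
p^*\Omega+\epsilon\tau_\nabla=\bigl(\Omega+\epsilon R_v(\nabla)\bigr)\oplus\epsilon\sigma .
\end{equation}
To see this, choose a unitary frame in which $\nabla=d+A$ with $A_x=0$. A local unit section $v$ of the tautological bundle of the fibre has connection form $v^*dv+v^*Av$. Over $x$ its differential is $dv^*\wedge dv+v^*(dA)v$, and these two terms give $\sigma$ and $R_v(\nabla)$.

\begin{lemma}\label{moser}
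Let $\epsilon>0$, and let $\nabla^s$, $0\le s\le1$, be a smooth path of unitary connections on $V$. Suppose that $\Omega+\epsilon R_v(\nabla^s)$ is non-degenerate for all $s$ and all unit vectors $v$.
\begin{enumerate}
\item The forms $p^*\Omega+\epsilon\tau_{\nabla^s}$ are symplectic and mutually symplectomorphic.
\item Suppose that a Hamiltonian circle action on $B$ lifts to a unitary action on $V$ which preserves $\nabla^1$. Then the induced action on $(\PP(V),p^*\Omega+\epsilon\tau_{\nabla^1})$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{split}) and Moser's theorem. For the second, let $X$ generate the action on the unit circle bundle of the tautological bundle. The connection form $\vartheta$ is invariant, so $\iota_Xd\vartheta=-d(\vartheta(X))$, and $\vartheta(X)$ descends to a function on $\PP(V)$.
\end{proof}

The simplest case already gives unexpected actions on products.

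\begin{proposition}\label{twist}
Let $\phi:N\to\CP^1$ be a smooth map, and suppose that $\omega+t\phi^*\sigma$ is a symplectic form on $N$ for $|t|\le\epsilon$. Then the product $(N\times\CP^1,\omega+\epsilon\sigma)$ has a semi-free Hamiltonian circle action such that:
\begin{enumerate}
\item its regular quotients are the manifolds $(N,\omega+t\phi^*\sigma)$ with $|t|<\epsilon$;
\item its fixed point submanifolds are $(N,\omega\pm\epsilon\phi^*\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N\times\C^2=L\oplus L^\perp$, where $L_x$ is the line $\phi(x)$. Write the trivial connection as $\nabla+\Psi$, where $\nabla$ preserves the two summands and $\Psi$ exchanges them. The diagonal and off-diagonal parts of the flatness equation are $\nabla^2+\Psi\wedge\Psi=0$ and $\nabla\Psi=0$. Therefore
\[
R(\nabla+s\Psi)=(1-s^2)R(\nabla)=(1-s^2)\operatorname{diag}(\phi^*\sigma,-\phi^*\sigma).
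\]
For $0\le s\le1$, each $R_v(\nabla+s\Psi)$ is thus $\phi^*\sigma$ times a number in $[-1,1]$. By Lemma \ref{moser}, the product form is symplectomorphic to $p^*\omega+\epsilon\tau_\nabla$.

Let the circle act with weight one on $L$ and trivially on $L^\perp$. This action preserves $\nabla$. Its moment map is a non-constant affine function of $y=|v_1|^2-|v_2|^2$, where $v=(v_1,v_2)$ is a unit vector of $L\oplus L^\perp$. The horizontal spaces are tangent to the level sets of $y$. So by (\ref{split}) the quotient at the level $y\in[-1,1]$ is $(N,\omega+\epsilon y\,\phi^*\sigma)$.
\end{proof}

\section{Examples of K\"ahler manifolds with non-K\"ahler quotients}\label{examples}

We can now give the examples promised in the introduction. We begin with the strong Lefschetz property.

\begin{example}\label{six}
Let $(S,\omega)$ be as in Proposition \ref{surfaces}, and let $\epsilon>0$ be arbitrary. Choose $n>\sqrt{AA'}/\epsilon$. By Propositions \ref{surfaces} and \ref{twist}, the K\"ahler manifold $(S\times\CP^1,\omega+\epsilon\sigma)$ has a non-Lefschetz regular quotient. If instead $A=A'=\epsilon=1$ and we choose $n=1$, then both fixed point submanifolds are non-Lefschetz.
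\end{example}

In the next example the quotient is a sphere bundle over a K3 surface, of the kind used by Cho for Theorem \ref{cho}. The use of a holomorphic two-form as curvature goes back to Karshon's example \cite{Ka}.

\begin{example}\label{eight}
Let $Y\subset\CP^3$ be the Fermat quartic. Squaring the coordinates maps $Y$ onto a smooth quadric $\CP^1\times\CP^1$. Let $\phi,\phi':Y\to\CP^1$ be the two components of this map, and put $T=[\phi^*\sigma]$ and $T'=[\phi'^*\sigma]$. Then $T+T'$ is twice the hyperplane class. So it contains a K\"ahler form $\kappa$, and we have $T^2=T'^2=0$ and $T\cdot T'=8$.

The surface $Y$ has Picard number $20$ \cite{Hu}. Hence some non-zero holomorphic two-form has a real part $\beta$ whose class is four times an integral class. Write $\int_Y\beta^2=16m$, where $m$ is a positive integer. Let $L$ be a line bundle with a connection of curvature $\beta$. Let $\nabla$ be the induced connection on $V=L\oplus L^{-1}$, and put $X=\PP(V)$. For every K\"ahler form $\kappa'$ on $Y$ we have $\kappa'\wedge\beta=0$, and so $(\kappa'+s\beta)^2>0$ for all $s\in\R$. By (\ref{split}),
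\begin{equation}\label{always}
p^*\kappa'+\epsilon\tau_\nabla\ \text{ is symplectic for every K\"ahler form $\kappa'$ and every $\epsilon>0$.}
\end{equation}

Let $L'$ be a holomorphic line bundle with $c_1(L')=T+mT'$. Then $c_1(L')^2=16m$, so $V$ and $L'\oplus L'^{-1}$ have the same Chern classes. Since the base is a four-manifold, they are isomorphic as smooth bundles. Let $\nabla'$ be the Chern connection of the resulting holomorphic structure on $V$. For all sufficiently small $\epsilon$, the form $p^*\kappa+\epsilon\tau_{\nabla'}$ is a K\"ahler form, and Lemma \ref{moser} applies to the segment from $\nabla$ to $\nabla'$. So we may fix $\epsilon>0$ with $m\epsilon^2<1$ such that $(X,p^*\kappa+\epsilon'\tau_\nabla)$ is K\"ahler whenever $0<\epsilon'\le\epsilon$.

Now choose $\delta>0$ with $\delta(1+\delta)<m\epsilon^2$. For $|t|\le1$ put
\[
\kappa_t=\delta\kappa+(1+t)\phi^*\sigma+\phi'^*\sigma,\qquad \omega_t=p^*\kappa_t+\epsilon\tau_\nabla .
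\]
Each $\kappa_t$ is a K\"ahler form, so each $\omega_t$ is symplectic. The forms $\kappa_0$ and $(1+\delta)\kappa$ are cohomologous. By (\ref{always}) and Moser's theorem, $\omega_0$ is symplectomorphic to $(1+\delta)\bigl(p^*\kappa+\frac{\epsilon}{1+\delta}\tau_\nabla\bigr)$. Thus $(X,\omega_0)$ is K\"ahler.

In $H^4(X)$ we have $[\tau_\nabla]^2=p^*[\beta]^2$. Therefore
\[
[\omega_t]\,[p^*\kappa_t-\epsilon\tau_\nabla]=p^*\bigl([\kappa_t]^2-\epsilon^2[\beta]^2\bigr).
\]
The right side vanishes when $(1+\delta)(1+\delta+t)=m\epsilon^2$. By the choice of $\epsilon$ and $\delta$, this equation has a solution $t\in(-1,0)$. For this $t$ the form $\omega_t$ is not Lefschetz. Since $\omega_t=\omega_0+t(\phi\circ p)^*\sigma$, Proposition \ref{twist} shows that $(X,\omega_t)$ is a regular quotient of the simply connected K\"ahler manifold $(X\times\CP^1,\omega_0+\sigma)$.
\end{example}

Symplectic surfaces are Lefschetz, and so are simply connected symplectic four-manifolds. Moreover, the circle quotients of a simply connected manifold are simply connected \cite{Li}. We have therefore proved the following theorem.

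\begin{theorem}\label{sharp}
Each of the following K\"ahler manifolds has a semi-free Hamiltonian circle action with a non-Lefschetz regular quotient:
\begin{enumerate}
\item $\Sigma\times\Sigma'\times S^2$ with any product of area forms, where $\Sigma$ and $\Sigma'$ have genus at least two;
\item a simply connected compact K\"ahler manifold of real dimension eight.
\end{enumerate}
There are no such examples in dimension less than six, and no simply connected ones in dimension less than eight.
\end{theorem}

We turn to formality. Let $B=\CP^2\times\CP^2$, and let $Z\subset B$ be a product of two smooth cubic curves. It is the zero set of a transverse holomorphic section $w$ of a rank two bundle $W$. Since $Z$ is a four-torus, there is a smooth map $\psi:Z\to S^3\subset\C^2$ which pulls the orientation class back to a non-zero class $z\in H^3(Z)$.

Extend $\psi$ to a tubular neighbourhood of $Z$. Choose a smooth function $\vartheta:B\to[0,\pi/2]$ which is $0$ near $Z$ and $\pi/2$ outside a compact subset of that neighbourhood. The map $(\psi\cos\vartheta,\sin\vartheta):B\to S^5$ is not surjective, so it lifts to $SU(3)$. We obtain a smooth map $g:B\to SU(3)$ with $g(x)e_1=(\psi(x),0)$ for $x$ near $Z$. Let $\lambda\in S^1$ act on the fibre of $B\times\CP^2$ over $x$ by
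\[
A_\lambda(x)=g(x)^{-1}\operatorname{diag}(1,1,\lambda)\,g(x).
\]
One component of the fixed point set is
\[
N_0=\{(x,[v]) : g(x)v\in\C^2\oplus0\}\cong B\times\CP^1 ,
\]
and it contains $Z\times[e_1]$. Let $\pi:M\to B\times\CP^2$ be the holomorphic blow-up along $Z\times[e_1]$. Then $M$ is a simply connected rational projective manifold.

\begin{lemma}\label{tame}
The action lifts smoothly to $M$. The lift is conjugate to an action which is Hamiltonian for a K\"ahler form on $M$.
\end{lemma}

\begin{proof}
For $x$ near $Z$ the matrix $A_\lambda(x)$ fixes $e_1$. In the affine chart $[e_1+y]$, $y\in e_1^\perp$, the action is therefore $y\mapsto A_\lambda(x)y$. Over this chart $M$ consists of the triples $(x,y,l)$, where $l$ is a line in $W_x\oplus e_1^\perp$ containing $(w(x),y)$. Letting $\lambda$ act on $l$ by $1\oplus A_\lambda(x)$ gives a smooth lift. It is holomorphic on each fibre of the exceptional divisor.

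We use the following consequence of compactness twice. Let $q_0$ and $q_1$ be continuous functions on a compact space, with $q_0\ge0$ everywhere and $q_1>0$ where $q_0=0$. Then $q_0+\epsilon q_1>0$ for all small $\epsilon>0$. In both applications the space consists of the pairs $(\lambda,v)$ with $v$ a unit tangent vector, and the functions are values of two-forms on $(v,Jv)$, where $J$ is the complex structure.

Let $\kappa_B$ be a K\"ahler form on $B$. Its pullback to $B\times\CP^2$ is invariant and semi-positive, and its null vectors are vertical. Every $\lambda^*\sigma$ is positive on vertical complex lines. So for small $\epsilon$ all translates of $\kappa_0=\kappa_B+\epsilon\sigma$ tame $J$.

Next let $\theta$ be a closed real $(1,1)$-form on $M$ which is positive on the fibres of the exceptional divisor. Every $\lambda^*\theta$ is also positive on these fibres, and their tangent spaces are the kernels of $d\pi$. So for small $\delta$ all translates of $\kappa=\pi^*\kappa_0+\delta\theta$ tame $J$. In particular $\kappa$ is a K\"ahler form.

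The average of $\kappa$ is an invariant form which tames $J$ and is cohomologous to $\kappa$. Moser's theorem applies to the segment between the two forms. The resulting symplectic action is Hamiltonian because $H^1(M)=0$.
\end{proof}

Let $N\subset M$ be the proper transform of $N_0$. In the chart above, $N_0$ is given by $y\in K_x$, where $K_x=e_1^\perp\cap g(x)^{-1}(\C^2\oplus0)$, and $N$ is given by $l\subset W_x\oplus K_x$. So $N$ is the differentiable blow-up of $N_0$ along $Z$, with complex normal bundle $W\oplus K$. To detect its non-formality we use a Massey product involving a Thom class, as in \cite{BT,RT}.

\begin{lemma}\label{massey}
The manifold $N$ is not formal.
\end{lemma}

\begin{proof}
Let $j:D\to N$ be the exceptional divisor, $r:D\to Z$ its projection, and $e$ the Euler class of its normal bundle. By the Leray--Hirsch theorem, $H^*(D)$ is free over $H^*(Z)$ with basis $1,e,e^2$. Since $H^3(N_0)=0$, the formula for the cohomology of a blow-up \cite{Mc} gives $H^3(N)=j_!r^*H^1(Z)$. Hence
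\begin{equation}\label{h3}
j^*H^3(N)=e\cdot r^*H^1(Z).
\end{equation}

Let $f:N\to N_0\to\CP^1$ be given by $(x,[v])\mapsto[g(x)v]$, and put $\rho=f^*\sigma$. Then $\rho\wedge\rho=0$. On $D$ the map $f$ is the composition of $\psi\circ r$ with the Hopf map, and this lift to $S^3$ extends over a tubular neighbourhood of $D$. Choose a primitive on $S^3$ of the pullback of $\sigma$, and let $\gamma$ be its pullback to this neighbourhood. Then $d\gamma=\rho$. Since the Hopf map has Hopf invariant one, $[j^*(\rho\wedge\gamma)]=\pm r^*z$.

Let $\Theta$ be a Thom form of $D$ supported in the same neighbourhood. Then $\rho\wedge\Theta=d(\gamma\wedge\Theta)$. So the Massey product $\langle[\rho],[\rho],[\Theta]\rangle$ is defined, and up to sign it is represented by $\rho\wedge\gamma\wedge\Theta$. This class restricts to $\pm e\cdot r^*z$ on $D$. The indeterminacy is $[\rho]H^3(N)+[\Theta]H^3(N)$. Since $j^*[\rho]=0$, it restricts into $e^2\cdot r^*H^1(Z)$ by (\ref{h3}). As $z\ne0$, the Massey product does not contain zero.
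\end{proof}

The fixed point submanifold $N$ has codimension two and normal weight $\pm1$. So it is an extremum of the moment map, and the nearby regular quotients are diffeomorphic to it. Lemmas \ref{tame} and \ref{massey}, together with \cite{DGMS}, give the following result.

\begin{theorem}\label{formal}
There is a rational projective manifold of complex dimension six with a K\"ahler form and a Hamiltonian circle action which has a non-formal smooth regular quotient. This quotient is not homotopy equivalent to any compact K\"ahler manifold.
\end{theorem}

\section{Symplectic deformations as fixed point submanifolds}\label{deform}

We now prove the main theorem. The first lemma splits a high power of a line bundle off a trivial bundle. Its point is that the constant $C$ does not depend on the power. Norms are taken with respect to fixed Riemannian metrics.

\begin{lemma}\label{spread}
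Let $\eta$ be a closed two-form with integral class on a closed manifold $N$. There is a constant $C$ with the following property. For every integer $m\ge1$ there are a Hermitian vector space $E$ and a smooth path of unitary connections $\nabla^s$, $0\le s\le1$, on $N\times E$ such that:
\begin{enumerate}
\item $\nabla^0$ is the trivial connection;
\item $\nabla^1$ preserves a line subbundle $L_m$, on which it has curvature $m\eta$;
\item every $R_v(\nabla^s)$ lies within distance $C$ of the segment $\{t\eta:0\le t\le m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a line bundle with a connection of curvature $\eta$. Embed it isometrically in a trivial bundle $N\times\C^r$. Choose a smooth path $\nabla_1^s$ of unitary connections on $N\times\C^r$, stationary near its ends, from the trivial connection to the sum of the given connection on $L$ and a connection on $L^\perp$. Let $C$ be the maximum of $|R_v(\nabla_1^s)|$.

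Put $E=(\C^r)^{\otimes m}$ and $E_j=L^{\otimes j}\otimes(\C^r)^{\otimes(m-j)}\subset N\times E$. We build the path in $m$ steps. After step $j$ the connection will preserve $E_j$. On $E_j$ it will be the tensor product of the given connection on each factor $L$ and the trivial connection on each factor $\C^r$. This holds for $j=0$.

In step $j+1$ we leave the connection on $E_j^\perp$ unchanged. On $E_j$ we run through the path $\nabla_1^s$ in the $(j+1)$-st tensor factor. At the end of this step the inductive statement holds for $j+1$. During the step, the curvature on $E_j$ is $j\eta$ times the identity, plus $R(\nabla^s_1)$ acting on that factor.

At each point of $N$, the set of two-covectors allowed by (3) is convex. So (3) is preserved by orthogonal direct sums and by tensor products with trivial connections. It therefore holds throughout the construction. Finally take $L_m=E_m$.
\end{proof}

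The second lemma changes the weights of a trivial equivariant bundle near the maximum of an action, and nowhere else. It uses the Clifford multiplication from the Thom class of Atiyah, Bott and Shapiro \cite{ABS}.

\begin{lemma}\label{local}
Let $N$ be the maximum of a Hamiltonian circle action on $M$, and let $O$ be an invariant open neighbourhood of $N$. There are a Hermitian vector space $U$, unitary representations $\rho_+$ and $\rho_-$ of $S^1$ on $U$, and a smooth unitary lift $\lambda\cdot(x,u)=(\lambda x,a_\lambda(x)u)$ of the action to $M\times U$, such that:
\begin{enumerate}
\item $a_\lambda(x)=\rho_-(\lambda)$ outside a compact invariant subset of $O$;
\item $a_\lambda(x)=\rho_+(\lambda)$ for $x\in N$;
\item $\rho_+$ has weight $1$ on a line $U_1$, while its other weights and all the weights of $\rho_-$ are at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $O$ is an invariant tubular neighbourhood. Embed each weight subbundle of the normal bundle of $N$ in a trivial bundle. This gives a unitary representation $Q$ with negative weights and a smooth equivariant map $q:O\to Q$ which vanishes exactly on $N$.

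Let $U=\bigwedge^*Q$, with its natural representation $\rho$. Let $\rho_+(\lambda)$ be $\lambda\rho(\lambda)$ on the even part and $\rho(\lambda)$ on the odd part. Let $\rho_-(\lambda)$ be $\rho(\lambda)$ on the even part and $\lambda\rho(\lambda)$ on the odd part. The weights of $\rho$ on $\bigwedge^jQ$ are at most $-j$. So (3) holds with $U_1=\bigwedge^0Q$.

For $y\in Q$ let $c(y)$ be exterior multiplication by $y$ minus its adjoint. This operator is skew-Hermitian, satisfies $c(y)^2=-|y|^2$, and exchanges the even and odd parts. Since $c(\lambda y)\rho(\lambda)=\rho(\lambda)c(y)$, we have
\begin{equation}\label{intertwine}
c(\lambda y)\rho_+(\lambda)=\rho_-(\lambda)c(y).
\end{equation}
Choose an invariant smooth real function $b$ with compact support in $O$ and equal to $1$ on $N$. On $O$ define
\[
g=\frac{b+c(q)}{\sqrt{b^2+|q|^2}},\qquad a_\lambda(x)=g(\lambda x)\rho_+(\lambda)g(x)^{-1}.
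\]
The operator $g$ is unitary, so $a$ is a unitary lift of the action over $O$. Along $N$ we have $g=1$, which gives (2). Where $b=0$ we have $a_\lambda=\rho_-(\lambda)$ by (\ref{intertwine}). So $a$ extends smoothly to $M$ and satisfies (1).
\end{proof}

The following proposition is the inductive step. The given action is allowed to be trivial, in which case $M=N$ and $Q=0$ above.

\begin{proposition}\label{step}
Let $(N,\omega)$ be the maximum of a Hamiltonian circle action on $(M,\Omega)$. Let $\eta$ be a closed two-form on $N$ with integral class, and let $t_0>0$. Suppose that $\omega+t\eta$ is symplectic for $0\le t\le t_0$. Then for some $k$ and some $\epsilon>0$, the product $(M\times\CP^k,\Omega+\epsilon\sigma)$ has a Hamiltonian circle action whose maximum is symplectomorphic to $(N,\omega+t_0\eta)$.
\end{proposition}

\begin{proof}
Let $X$ generate the given action, and let $H$ be the moment map with maximum value $0$. Let $\pi$ be the projection onto $N$ of an invariant tubular neighbourhood, whose fibres are tangent along $N$ to the symplectic normal bundle $\nu$. At the points of $N$ we have $\Omega+t\pi^*\eta=(\omega+t\eta)\oplus\Omega|_\nu$. So for some $\delta>0$, the compact set $T=\{H\ge-3\delta\}$ lies in the tubular neighbourhood and $\Omega+t\pi^*\eta$ is non-degenerate on $T$ for $0\le t\le t_0$. By compactness there is $c>0$ with the following property:
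\begin{itemize}
\item[$(*)$] a two-covector at a point of $T$ is non-degenerate if it lies within distance $c$ of $\Omega+t\pi^*\eta$ for some $t\in[0,t_0]$.
\end{itemize}

Apply Lemma \ref{local} with $O=\{H>-\delta\}$. Average the trivial connection on $M\times U$ over the action $a$, to get an invariant unitary connection $d+\alpha$. By (1) and (2) of that lemma, $\alpha$ has compact support in $O$ and pulls back to zero on $N$. Let $C_1$ be the maximum of $|R_u(d+s\alpha)|$ over all unit vectors $u$ and all $s\in[0,1]$.

Let $C$ be the constant of Lemma \ref{spread}. Choose $C_2$ such that $\pi^*$ takes two-covectors of norm at most $C$ to two-covectors of norm at most $C_2$ on $T$. None of the constants $c$, $C_1$, $C_2$ depends on $m$. So we can fix $m$ so large that $\epsilon=t_0/m$ satisfies
\begin{equation}\label{small}
\epsilon(C_1+C_2)<c .
\end{equation}
Let $E$, $\nabla^s=d+A^s$ and $L_m$ be given by Lemma \ref{spread}, and put $V=M\times(E\otimes U)$. The trivial connection on $V$ gives the product form $\Omega+\epsilon\sigma$ on $\PP(V)=M\times\CP^k$. We finish the proof in four steps.

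\medskip
(1) \emph{We split off $L_m$ near $N$.} Choose a smooth function $\chi:\R\to[0,1]$ which is $1$ on $[-\delta,\infty)$ and $0$ on $(-\infty,-2\delta]$. For $0\le s\le1$, let $D^s$ be the connection on $M\times E$ whose connection form at $x\in T$ is $(\pi^*A^{s\chi(H(x))})_x$. Since $A^0=0$, it extends by the trivial connection outside $T$. We also write $D^s$ for its tensor product with the trivial connection on $M\times U$. We claim that the path $D^s$ satisfies the hypothesis of Lemma \ref{moser}. This is clear outside $T$.

At a point of $T$, the curvature of $D^s$ is the pullback of $R(\nabla^{s\chi(H)})$ plus the term
\[
\frac{s\chi'(H)}{2\pi i}\,dH\wedge\pi^*\dot A^{s\chi(H)},
\]
where the dot denotes the derivative in the parameter. So for a unit vector $v$ we can write
\[
\Omega+\epsilon R_v(D^s)=\Omega'+dH\wedge\pi^*\beta,\qquad \Omega'=\Omega+\epsilon\pi^*\zeta .
\]
Here $\beta$ is a covector on $N$, and $\zeta$ is a two-covector on $N$ within distance $C$ of the segment from $0$ to $m\eta$. By (\ref{small}) and $(*)$, the form $\Omega'$ is non-degenerate.

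The term $dH\wedge\pi^*\beta$ need not be small, but it does not change the top power. Indeed, $X$ is tangent to the fibres of $\pi$. So $\iota_X\pi^*\beta=0$ and $\iota_X\Omega'=\iota_X\Omega=-dH$. Let $\dim M=2n$. Contracting $X$ with the identity $\pi^*\beta\wedge\Omega'^{\,n}=0$ gives $\pi^*\beta\wedge dH\wedge\Omega'^{\,n-1}=0$. Hence
\[
(\Omega'+dH\wedge\pi^*\beta)^n=\Omega'^{\,n}\ne0,
\]
which proves the claim.

\medskip
(2) \emph{We change the connection on the summand $\pi^*L_m\otimes U$.} Over $O$ we have $D^1=\pi^*\nabla^1$. So the orthogonal projection $\Pi$ of $O\times E$ onto $\pi^*L_m$ is parallel. For $0\le s\le1$ put
\[
\widetilde D^s=D^1+s\,\Pi\otimes\alpha .
\]
This is a unitary connection on all of $V$, and it equals $D^1$ outside the support of $\alpha$. Over $O$ its curvature is
\[
R(\widetilde D^s)=\pi^*R(\nabla^1)\otimes1+\Pi\otimes R(d+s\alpha).
\]
By (\ref{small}) and $(*)$, this path also satisfies the hypothesis of Lemma \ref{moser}. Combining (1) and (2), we see that $\widetilde\Omega=p^*\Omega+\epsilon\tau_{\widetilde D^1}$ is symplectomorphic to the product form.

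\medskip
(3) \emph{We define the action.} Lift the circle action from $M$ to $V$ by
\[
\Pi(x)\otimes a_\lambda(x)+(1-\Pi(x))\otimes\rho_-(\lambda)
\]
for $x\in O$, and by $1\otimes\rho_-(\lambda)$ elsewhere. We have $\Pi(\lambda x)=\Pi(x)$, and the two formulas agree outside a compact subset of $O$. So this is a smooth unitary action.

Since $\pi$ and $H$ are invariant, the connection $D^1$ on $M\times E$ is preserved by the lift which is trivial on $E$. Also $a$ preserves $d+\alpha$, and $\rho_-$ preserves $d$. Hence the action preserves $\widetilde D^1$. By Lemma \ref{moser}, the induced action on $(\PP(V),\widetilde\Omega)$ is Hamiltonian.

\medskip
(4) \emph{We find its maximum.} By Lemma \ref{local}, the circle acts on $V|_N$ with weight $1$ on the line bundle $l=L_m\otimes U_1$ and with weights at most $0$ on $l^\perp$. So the section $N'=\PP(l)$ over $N$ is a component of the fixed point set. Since $\alpha$ pulls back to zero on $N$, the connection on $l$ has curvature $m\eta$. Therefore
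\[
\widetilde\Omega|_{N'}=\omega+\epsilon m\eta=\omega+t_0\eta .
\]

At a point $[v]\in N'$ over $x$, the tangent space splits equivariantly and symplectically as $T_xM\oplus\operatorname{Hom}(l_x,l_x^\perp)$ by (\ref{split}). The weights on the second summand are negative. On the first summand the symplectic form is $\Omega+\epsilon R_v(\widetilde D^1)$. The forms $\Omega+s\epsilon R_v(\widetilde D^1)$, $0\le s\le1$, are invariant, and they are non-degenerate by (\ref{small}) and $(*)$. So the weights on this summand are those of $(T_xM,\Omega)$, which are zero along $N$ and negative on $\nu$. Thus all normal weights of $N'$ are negative, and $N'$ is the maximum.
\end{proof}

It remains to cut an arbitrary deformation into steps of this kind.

\begin{lemma}\label{polygon}
Two deformation equivalent symplectic forms on $N$ can be joined by a polygonal path of symplectic forms, each edge of which has the form $\{\omega+t\eta:0\le t\le t_0\}$ with $\eta$ closed and $[\eta]$ integral.
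\end{lemma}

\begin{proof}
Being joined by such a polygonal path is an equivalence relation. So it suffices to show that its classes are open in the $C^0$ topology on closed two-forms. Fix closed forms $\eta_1,\dots,\eta_b$ whose classes are integral and form a basis of $H^2(N)$. If $\omega'$ is a closed form near a symplectic form $\omega$, write
\[
\omega'-\omega=\eta_0+t_1\eta_1+\cdots+t_b\eta_b
\]
with $\eta_0$ exact. The numbers $t_i$ are linear combinations of periods of $\omega'-\omega$. So they are small, and then $\eta_0$ is $C^0$-small too. We can therefore add the $b+1$ terms one at a time without leaving the set of symplectic forms. The forms $\eta_0$ and $\pm\eta_i$ all have integral classes.
\end{proof}

Start with the trivial action on $M=(N,\omega_0)$, and apply Proposition \ref{step} once for each edge of the path given by Lemma \ref{polygon}. This proves our main theorem.

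\begin{theorem}\label{main}
Let $\omega_0$ and $\omega_1$ be deformation equivalent symplectic forms on a closed connected manifold $N$. Then there are integers $k_1,\dots,k_r$ and positive numbers $\epsilon_1,\dots,\epsilon_r$ such that the symplectic product
\[
(N,\omega_0)\times(\CP^{k_1},\epsilon_1\sigma)\times\cdots\times(\CP^{k_r},\epsilon_r\sigma)
\]
has a Hamiltonian circle action whose maximum is symplectomorphic to $(N,\omega_1)$.

In particular, every closed symplectic manifold which is deformation equivalent to a K\"ahler manifold is a fixed point submanifold of a Hamiltonian circle action on a compact K\"ahler manifold.
\end{theorem}

\end{document}
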